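\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{peaksagain}{Theorem~\ref{thm:peaks}}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\title{Ehrhart unimodality fails because $2.71<e<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$h^*$-polynomials, integer decomposition property, unimodality,
Cayley sums, Ehrhart reciprocity.}
\subjclass[2020]{Primary: 52B20; Secondary: 05A15, 05A20.}

\begin{document}

\begin{abstract}
Ferroni recently showed, by a computer search and an exact computer
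calculation, that the $h^*$-polynomial of an IDP polytope need not be
unimodal. We give a short proof that can be checked by hand. For a suitable
sequence of his polytopes the top three coefficients, after rescaling,
converge to $e$, $e^2-2e$ and $e^3-3e^2+\frac32e$, and the middle number is
the smallest. The same limit yields smooth counterexamples with regular
unimodular flag triangulations. It also shows that there can be arbitrarily
many peaks, even for $0/1$-polytopes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $P$ be a lattice polytope of dimension $D$. One says that $P$ has the
\emph{integer decomposition property}, or is \emph{IDP}, when for all
$k\ge1$ the lattice points of $kP$ are sums of $k$ lattice points of $P$.
If $E_P(k)$ denotes the number of lattice points of $kP$, then Ehrhart's
theorem (see \cite{beck-robins}) allows us to write
\[
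 \sum_{k\ge0}E_P(k)z^k=\frac{h^*_P(z)}{(1-z)^{D+1}},
\]
where $h_P^*(z)=\sum_j h_j^*(P)z^j$ is a polynomial of degree at most $D$,
the \emph{$h^*$-polynomial} of $P$. A polynomial is \emph{unimodal} if its
coefficients first weakly increase and then weakly decrease. The statement
below grew out of a conjecture of Stanley \cite{stanley}, and appears as a
question in \cite{schepers-vanlangenhoven}.

\begin{conjecture}\label{conj:stanley}
Every IDP polytope has a unimodal $h^*$-polynomial.
\end{conjecture}

Its history is surveyed in \cite{braun,ferroni-higashitani}. It holds for
Gorenstein polytopes, by work of Adiprasito, Papadakis, Petrotou, and
Steinmeyer \cite{apps,app}, and Hibi and Miyashita \cite{hibi-miyashita}
have extended this to the nearly Gorenstein case. In the opposite direction,
Hofscheier, Kurylenko, and Nill found IDP polytopes violating log-concavity
\cite{hkn1} and a very ample polytope violating unimodality \cite{hkn2}. The
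conjecture itself was refuted by Ferroni \cite[Theorem~1.2]{ferroni}.

\begin{theorem}[Ferroni]\label{thm:main}
Infinitely many IDP lattice polytopes have a nonunimodal $h^*$-polynomial.
\end{theorem}

The purpose of this note is to give a simpler proof. We use a family
introduced in \cite{ferroni}. For positive integers $d,\alpha,\beta$, let
$P(d,\alpha,\beta)$ be the $2d$-dimensional polytope of all points
$(x_1,\ldots,x_d,y_0,\ldots,y_d)$ with nonnegative coordinates such that
\[
 y_0+\cdots+y_d=1,\qquad x_i\le\alpha y_0+\beta y_i\quad(1\le i\le d).
\]
Ferroni located $P(20,50,800)$ by brute force, deduced its IDP from a
theorem on unimodular triangulations, and evaluated three of its
$h^*$-coefficients, integers of nearly sixty digits, by computer. We check
the IDP directly and replace the search and the computation by two steps.

\begin{enumerate}[\normalfont (i)]
\item Once $y_0$ is fixed, the generating function for the interior lattice
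points of the dilates of $P=P(d,\alpha,\beta)$ is a $d$th power. This gives
\[
 z^d\,h_P^*(1/z)=(1-z)\sum_{m\ge1}z^{m-1}
 \bigl(\beta+(\alpha m-1)(1-z)\bigr)^d.
\]
\item For $\alpha=d$ and $\beta=d^2$ the $d$th powers turn into exponentials
as $d\to\infty$. After division by $\beta^d$, the right-hand side tends to
\[
 e+(e^2-2e)z+\bigl(e^3-3e^2+\tfrac32e\bigr)z^2+\cdots
 \approx 2.718+1.952\,z+1.996\,z^2+\cdots,
\]
which has a valley at the linear term.
\end{enumerate}

The only outside result needed is Ehrhart--Macdonald reciprocity. The
argument covers all large $d$, but makes no attempt to match the dimension
$40$ of Ferroni's example.

The limit series in (ii) is classical. Apart from a difference of $1$ in the
constant term, its coefficients are the expected lengths of the successive
ascending runs in an infinite random sequence; see Gassner \cite{gassner}
and Knuth \cite[Section~5.1.3]{knuth}. These lengths are known to oscillate
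around $2$. We will not use the probabilistic interpretation, but the
oscillation leads to a stronger form of Theorem~\ref{thm:main}, which we
have not seen elsewhere.

\begin{theorem}\label{thm:peaks}
For every $r$ there is an IDP polytope for which the sequence of differences
$h_{j+1}^*-h_j^*$ changes sign at least $r$ times. It can be chosen to be
smooth, or alternatively to be a $0/1$-polytope.
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:boxes} treats the geometry of the polytopes and
Section~\ref{sec:formula} proves the formula in (i). In
Section~\ref{sec:valley} we take the limit, and we also recover Ferroni's
smooth counterexamples. The whole proof of Theorem~\ref{thm:main} consists
of Proposition~\ref{prop:idp}, Theorem~\ref{thm:formula}, and the first
proof in Section~\ref{sec:valley}. Section~\ref{sec:peaks} is devoted to
Theorem~\ref{thm:peaks}.

\section{Boxes over a simplex}\label{sec:boxes}

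For $y=(y_0,\ldots,y_N)$ write $|y|=y_0+\cdots+y_N$. Given nonzero linear
forms $\ell_1,\ldots,\ell_n$ in $y$ with nonnegative integer coefficients,
put
\[
 \cC(\ell)=\bigl\{(x,y)\in\R^n\times\R^{N+1}:\
 |y|=1,\ \ y_j\ge0,\ \ 0\le x_i\le\ell_i(y)\bigr\}.
\]
These are the Cayley sums of rectangular prisms studied in \cite{ferroni},
and $P(d,\alpha,\beta)$ is the case $n=N=d$, $\ell_i=\alpha y_0+\beta y_i$.
The facts in this section are due to Ferroni; we prove them to keep the note
self-contained. Let $I_P(k)$ be the number of lattice points in the relative
interior of $kP$.

\begin{proposition}\label{prop:idp}
The set $P=\cC(\ell)$ is an IDP lattice polytope of dimension $n+N$, and
\begin{equation}\label{eq:interior}
 I_P(k)=\sum_{\substack{b\in\Z_{\ge1}^{N+1}\\|b|=k}}\
 \prod_{i=1}^n\bigl(\ell_i(b)-1\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The dilate $kP$ is cut out by the same inequalities together with $|y|=k$.
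Let $(x,b)$ be a lattice point of $kP$, and write $b=u_1+\cdots+u_k$ as a
sum of standard basis vectors. The integer $x_i$ lies between $0$ and
$\ell_i(u_1)+\cdots+\ell_i(u_k)$, so it is a sum of integers
$x_i^{(1)},\ldots,x_i^{(k)}$ with $0\le x_i^{(t)}\le\ell_i(u_t)$. Then
$(x,b)$ is the sum of the $k$ lattice points $(x^{(t)},u_t)$ of $P$, which
is the decomposition property. It follows that each vertex of $P$, being
rational, is an average of lattice points of $P$, and so is one of them.

The defining inequalities can all be strict at once. Hence $\dim P=n+N$,
and the relative interior of $kP$ is where they are all strict. Counting the
integers $0<x_i<\ell_i(b)$ for each $b$ gives \eqref{eq:interior}.
\end{proof}

The next proposition plays no role in Theorem~\ref{thm:main}. A lattice
polytope is \emph{smooth} if its tangent cone at each vertex is lattice
equivalent to an orthant.

\begin{proposition}\label{prop:smooth}
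The polytope $\cC(\ell)$ has a regular unimodular flag triangulation. It is
smooth if all coefficients of all the $\ell_i$ are positive.
\end{proposition}

\begin{proof}
We use the following result of Haase, Paffenholz, Piechnik, and Santos
\cite[Theorem~2.8]{hpps}: if a lattice polytope $Q$ has a regular unimodular
flag triangulation and $f$ is an integral affine function that is
nonnegative on $Q$, then $\{(q,t):q\in Q,\ 0\le t\le f(q)\}$ has such a
triangulation too. Applying it $n$ times to the standard simplex, with
$f=\ell_1,\ldots,\ell_n$, gives the first claim.

Now let the coefficients be positive. At a vertex, $y$ is a standard basis
vector, say with $y_j=1$, and each $x_i$ equals exactly one of $0$ and
$\ell_i(y)$. So the defining inequalities that are tight there are
$y_p\ge0$ for $p\ne j$ and, for each $i$, one of $x_i\ge0$ and
$\ell_i(y)-x_i\ge0$. On the hyperplane $|y|=1$, the coordinates $y$ and then
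$x$ are integral affine functions of these $n+N$ left-hand sides. The latter
are therefore lattice coordinates, in which the tangent cone is an orthant.
\end{proof}

\section{A closed formula for the \texorpdfstring{$h^*$}{h*}-polynomial}
\label{sec:formula}

Ehrhart--Macdonald reciprocity \cite[Chapter~4]{beck-robins} states that
every $D$-dimensional lattice polytope $P$ satisfies
\begin{equation}\label{eq:reciprocity}
 z^{D+1}h_P^*(1/z)=(1-z)^{D+1}\sum_{k\ge1}I_P(k)z^k.
\end{equation}

\begin{theorem}\label{thm:formula}
For $P=P(d,\alpha,\beta)$ we have the identity of formal series
\begin{equation}\label{eq:formula}
 z^d\,h_P^*(1/z)=(1-z)\sum_{m\ge1}z^{m-1}
 \bigl(\beta+(\alpha m-1)(1-z)\bigr)^d.
\end{equation}
\end{theorem}

\begin{proof}
Multiply \eqref{eq:interior} by $z^k$ and sum over $k$. For a fixed value
$b_0=m$, the sums over $b_1,\ldots,b_d$ are independent and identical, so
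\begin{align*}
 \sum_{k\ge1}I_P(k)z^k
 &=\sum_{m\ge1}z^m\Bigl(\,\sum_{b\ge1}(\alpha m-1+\beta b)z^b\Bigr)^{d}\\
 &=\sum_{m\ge1}z^m
 \Bigl(\frac{(\alpha m-1)z}{1-z}+\frac{\beta z}{(1-z)^2}\Bigr)^{d}.
\end{align*}
Insert this in \eqref{eq:reciprocity} with $D=2d$, and divide by $z^{d+1}$.
\end{proof}

The coefficient of $z^j$ in \eqref{eq:formula} is $h^*_{d-j}(P)$, and only
the summands with $m\le j+1$ contribute to it. For example, for
$P(20,50,800)$ the first three summands are $(849-49z)^{20}$,
$z(899-99z)^{20}$ and $z^2(949-149z)^{20}$. They reproduce the expressions
for $h^*_{20}$, $h^*_{19}$ and $h^*_{18}$ in \cite{ferroni}.

\section{A valley in the limit}\label{sec:valley}

Limits of power series are taken coefficient by coefficient. If real numbers
$c_d$ tend to $c$ as $d\to\infty$, then
\begin{equation}\label{eq:exponential}
 \Bigl(1+\frac{c_d(1-z)}{d}\Bigr)^d\longrightarrow e^{c(1-z)},
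\end{equation}
because the coefficient of $z^p$ on the left,
$\binom dp(-c_d/d)^p(1+c_d/d)^{d-p}$, tends to $(-c)^pe^c/p!$. Define
\[
 L(z)=\sum_{j\ge0}\lambda_jz^j=(1-z)\sum_{m\ge1}z^{m-1}e^{m(1-z)}.
\]

\begin{mainagain}
Infinitely many IDP lattice polytopes have a nonunimodal $h^*$-polynomial.
\end{mainagain}

\begin{proof}
Let $P_d=P(d,d,d^2)$, which is IDP of dimension $2d$ by
Proposition~\ref{prop:idp}. By \eqref{eq:formula} and
\eqref{eq:exponential},
\[
 \frac{z^d\,h^*_{P_d}(1/z)}{d^{2d}}
 =(1-z)\sum_{m\ge1}z^{m-1}\Bigl(1+\frac{(m-1/d)(1-z)}{d}\Bigr)^d
 \longrightarrow L(z),
\]
since each coefficient involves only finitely many $m$. In other words,
$h^*_{d-j}(P_d)/d^{2d}\to\lambda_j$ for each fixed $j$. Modulo $z^3$ we have
\[
 L(z)\equiv(1-z)\Bigl(e\bigl(1-z+\tfrac12z^2\bigr)+e^2z(1-2z)+e^3z^2\Bigr),
\]
so $\lambda_0=e$, $\lambda_1=e^2-2e$ and $\lambda_2=e^3-3e^2+\frac32e$. As
$2.71<e<3$ and $0.71^2>\frac12$,
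\begin{equation}\label{eq:valley}
 \lambda_0-\lambda_1=e(3-e)>0,\qquad
 \lambda_2-\lambda_1=e\bigl((e-2)^2-\tfrac12\bigr)>0.
\end{equation}
Hence $h^*_{d-2}(P_d)>h^*_{d-1}(P_d)<h^*_d(P_d)$ for all sufficiently large
$d$.
\end{proof}

By Proposition~\ref{prop:smooth}, these examples have regular unimodular
flag triangulations. To make them smooth we borrow the perturbation used in
\cite[Theorem~4.1]{ferroni}, and again no computation is needed.

\begin{theorem}[Ferroni]\label{thm:smooth}
Infinitely many smooth polytopes with a regular unimodular flag
triangulation have a nonunimodal $h^*$-polynomial.
\end{theorem}

\begin{proof}
For positive integers $d$ and $s$, let $Q_{d,s}=\cC(\ell)$ with $n=N=d$ and
$\ell_i=s(y_0+dy_i)+|y|$. Proposition~\ref{prop:smooth} gives smoothness and
the triangulation. Fix $d$. By \eqref{eq:interior}, for each $k$ the numbers
$I_{Q_{d,s}}(k)$ and $I_{P(d,s,sd)}(k)$ are polynomials in $s$ that differ
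by $O(s^{d-1})$. Both polytopes have dimension $2d$, so by
\eqref{eq:reciprocity} their $h^*$-coefficients also differ by $O(s^{d-1})$.
Thus \eqref{eq:formula} gives
\[
 \lim_{s\to\infty}\frac{z^d\,h^*_{Q_{d,s}}(1/z)}{(sd)^d}
 =(1-z)\sum_{m\ge1}z^{m-1}\Bigl(1+\frac{m(1-z)}{d}\Bigr)^d.
\]
By \eqref{eq:exponential}, it follows that for every $j\ge0$
\begin{equation}\label{eq:smooth-limit}
 \lim_{d\to\infty}\ \lim_{s\to\infty}\
 \frac{h^*_{d-j}(Q_{d,s})}{(sd)^d}=\lambda_j.
\end{equation}
In view of \eqref{eq:valley}, for each large $d$ there is an $s$ such that
$Q_{d,s}$ satisfies $h^*_{d-2}>h^*_{d-1}<h^*_d$.
\end{proof}

\section{Many peaks and \texorpdfstring{$0/1$}{0/1}-polytopes}
\label{sec:peaks}

Pringsheim's theorem \cite[Theorem~IV.6]{flajolet-sedgewick} says that a
power series with nonnegative coefficients and radius of convergence
$0<R<\infty$ is singular at $z=R$. We use it to verify the oscillation
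mentioned in the introduction.

\begin{proposition}\label{prop:oscillation}
The sequence $\lambda_j-\lambda_{j-1}$ changes sign infinitely often.
\end{proposition}

\begin{proof}
For $j\ge1$ these differences are the Taylor coefficients at $0$ of the
meromorphic function
\[
 G(z)=(1-z)L(z)=\frac{(1-z)^2}{e^{z-1}-z}.
\]
The only real zero of the denominator is a double zero at $1$, so $G$ has no
real pole. Suppose that the coefficients are eventually all nonnegative or
eventually all nonpositive. Pringsheim's theorem, applied to a tail of the
series of $\pm G$, shows that the radius of convergence is infinite. An
everywhere convergent real series with such coefficients is either constant
or unbounded on $[0,\infty)$. But $G(0)=e$ and $G(t)\to0$ as $t\to+\infty$,
a contradiction.
\end{proof}

\begin{peaksagain}
For every $r$ there is an IDP polytope for which the sequence of differences
$h_{j+1}^*-h_j^*$ changes sign at least $r$ times. It can be chosen to be
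smooth, or alternatively to be a $0/1$-polytope.
\end{peaksagain}

\begin{proof}
By Proposition~\ref{prop:oscillation}, there is a $J$ such that the
successive differences of $\lambda_1,\ldots,\lambda_J$ change sign at least
$r$ times. This is witnessed by finitely many strict inequalities. By
\eqref{eq:smooth-limit} they pass to the smooth IDP polytope $Q_{d,s}$ for
suitable large $d$ and $s$.

For the second assertion, take $n=d$ and $N=d^2$. Name the base coordinates
$y_0$ and $y_{ip}$ for $1\le i,p\le d$, and let $S_d=\cC(\ell)$ with
$\ell_i=y_0+y_{i1}+\cdots+y_{id}$. By Proposition~\ref{prop:idp}, this is an
IDP lattice polytope of dimension $d^2+d$, and it lies in the unit cube. We
repeat the proof of Theorem~\ref{thm:formula}. For $b_0=m$, each of the $d$
independent sums is now
\[
 \sum_{b\in\Z_{\ge1}^d}(m-1+|b|)\,z^{|b|}
 =\frac{z^d\bigl(d+(m-1)(1-z)\bigr)}{(1-z)^{d+1}}.
\]
So \eqref{eq:reciprocity} and \eqref{eq:exponential} give
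\[
 \frac{z^d\,h^*_{S_d}(1/z)}{d^d}
 =(1-z)\sum_{m\ge1}z^{m-1}\Bigl(1+\frac{(m-1)(1-z)}{d}\Bigr)^d
 \longrightarrow 1-z+zL(z).
\]
The coefficients of $z^2,\ldots,z^{J+1}$ in the limit are
$\lambda_1,\ldots,\lambda_J$, so $S_d$ has the required property for large
$d$.
\end{proof}

\subsection*{AI declaration}
This note was written by an AI system. No mathematical software was used for
any of its calculations.

\end{document}
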